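\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Navier-Stokes flow past a rigid body:\\
a short proof of attainability from large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid body translates with velocity $-h(t)u_\infty$ through a viscous
incompressible fluid in three dimensions, and $h(t)$ is eventually equal to $1$
(starting problem) or to $0$ (landing problem).
Hishida and Maremonti proved that every initial velocity in $L^{3,\infty}_0$,
however large, generates a weak solution which tends to the steady flow, if
$u_\infty$ is small, or to the rest state, respectively, at the rate
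$O(t^{-1/2})$ in $L^\infty$.
We give a short proof of both theorems, with the rate $o(t^{-1/2})$.
It rests on one differential inequality and one integral inequality for Leray's
approximate solutions.
It needs no strong solution of the nonlinear problem, no pressure estimate,
no strong energy inequality and no weak-strong uniqueness.
\end{abstract}

\section{Introduction and results}\label{intro}

Let a rigid body move through a viscous incompressible fluid with velocity
$-h(t)u_\infty$, where $u_\infty\in\mathbb R^3\setminus\{0\}$ and the scalar
function $h$ are given.
Seen from the body, the fluid fills a fixed exterior domain
$\Omega\subset\mathbb R^3$ with smooth boundary, and its velocity $u$ and
pressure $p_u$ satisfy
\begin{equation}
\begin{split}
&\partial_tu+(hu_\infty+u)\cdot\nabla u=\Delta u-\nabla p_u,\qquad \dv u=0,\\
&u|_{\partial\Omega}=-hu_\infty,\qquad u\to0\ \ (|x|\to\infty),\qquad
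u(\cdot,0)=u_0.
\end{split}
\label{NS}
\end{equation}
We assume that, for some $\theta\in(0,1)$ and $T_0>0$,
\begin{equation}
h\in C^{1,\theta}([0,\infty)),\qquad
h(t)=h_\infty\in\{0,1\}\quad(t\geq T_0).
\label{h}
\end{equation}
If $h_\infty=0$ (landing problem), one expects the fluid to come to rest.
If $h_\infty=1$ (starting problem) and $u_\infty$ is small, the expected limit
is Finn's physically reasonable solution \cite{F2} of
\begin{equation}
\begin{split}
&(u_\infty+u_s)\cdot\nabla u_s=\Delta u_s-\nabla p_s,\qquad \dv u_s=0,\\
&u_s|_{\partial\Omega}=-u_\infty,\qquad u_s\to0\ \ (|x|\to\infty).
\end{split}
\label{NS-s}
\end{equation}

The starting problem with $u_0=0$ and $h(0)=0$ was posed by Finn \cite{F1}.
Its difficulty is that $u_s$ has infinite energy.
Galdi, Heywood and Shibata \cite{GHS} solved it with the help of the
$L^q$-$L^r$ estimates of Kobayashi and Shibata \cite{KS} for the Oseen
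semigroup, and Takahashi \cite{Ta} later improved the rate of convergence.
Hishida and Maremonti \cite{HM} allowed $h$ and $u_0$ to be arbitrarily large.
Their hypothesis on the initial velocity is
\begin{equation}
u_0\in L^{3,\infty}_0(\Omega),\qquad \dv u_0=0,\qquad
\nu\cdot(u_0+h(0)u_\infty)|_{\partial\Omega}=0,
\label{data}
\end{equation}
where $L^{3,\infty}_0(\Omega)\supset L^3(\Omega)$ is the closure of
$C_0^\infty(\Omega)$ in the weak-$L^3$ space and $\nu$ is the unit normal.
The purpose of this paper is a simpler proof of their two theorems, which we
state with $o(t^{-1/2})$ in place of their $O(t^{-1/2})$.
The possibility of this refinement is suggested in the introduction of
\cite{HM}.

\begin{theorem}
There is $\delta=\delta(\Omega)>0$ such that the following holds whenever
$0<|u_\infty|\leq\delta$.
For all $h$ and $u_0$ satisfying \eqref{h} with $h_\infty=1$ and \eqref{data},
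problem \eqref{NS} has a global weak solution with
\[
\|u(t)-u_s\|_{L^\infty(\Omega)}=o(t^{-1/2})\qquad(t\to\infty).
\]
\label{starting}
\end{theorem}

\begin{theorem}
Let $u_\infty\in\mathbb R^3\setminus\{0\}$ be arbitrary.
For all $h$ and $u_0$ satisfying \eqref{h} with $h_\infty=0$ and \eqref{data},
problem \eqref{NS} has a global weak solution with
\[
\|u(t)\|_{L^\infty(\Omega)}=o(t^{-1/2})\qquad(t\to\infty).
\]
\label{landing}
\end{theorem}

As in \cite{HM}, a weak solution is a sum
\begin{equation}
u=hV+U+w,
\label{decompo}
\end{equation}
where $V$ carries the boundary value ($V=u_s$ in the starting problem), the
auxiliary function $U$ solves a linear problem and is regular for $t>0$, and
$w$ is a Leray-Hopf weak solution of the remaining system; see
Definition \ref{LH}.
This way of treating large data is due to Maremonti \cite{Ma}.

In \cite{HM} the auxiliary function is built from a flow in $\mathbb R^3$ by a
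cut-off and a Bogovskii correction.
The strong energy inequality for $w$ is then derived from pressure estimates, a
strong solution is constructed from a late instant, and the two solutions are
shown to coincide.
Palma \cite{Pa} recently gave another argument for the starting problem with
$h(0)=0$ and $u_0\in L^p(\Omega)$, $2<p<3$, and indicated that it can be adapted
to $p=3$.
He first solves the nonlinear problem globally for small $L^3$ data, following
\cite{GHS}.
He then adds a finite energy perturbation, for which he establishes the strong
energy inequality and a structure theorem of Leray's type.
The landing problem is not treated there.

We keep from \cite{HM} the observation that the energy of $w$ grows like
$o(t^{1/2})$, so that $w$ is small in $L^3$ at some late instant.
The rest is shortened by two changes.

First, the decay is proved for Leray's mollified approximations \cite{Le},
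uniformly in the mollification parameter, and is inherited by their limit.
These approximations are already global, and bounded at late times.
Hence a single a priori inequality in two of Kato's weighted norms \cite{Ka}
takes the place of the strong solution, its regularity theory, the strong energy
inequality and the uniqueness argument.
Estimating the approximations rather than their limit is a known device.
For $H^1$ estimates see Heywood \cite{He} and especially Maremonti and Palma
\cite{MP}, where the good instant also depends on the approximation.

Second, we work in $L^4$ and write every convection term in divergence form.
Following Calder\'on \cite{Ca}, we split the initial value into a part in $L^2$,
given to $w$, and a part in $L^4$, given to $U$; neither has to be small.
Then $U$ is continuous in $L^4$ up to $t=0$.
The divergence form shows at once that the transient drift $(h-h_\infty)u_\infty$
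does not affect the decay of $U$.
So $U$ can be defined in $\Omega$ itself, and there is no cut-off error to
estimate.

Besides standard linear theory, we quote only the semigroup estimates
\eqref{d-1}--\eqref{d-2} and the bound \eqref{steady} for $u_s$.
Both are also inputs of \cite{HM} and \cite{Pa}.
No steady solution is used for Theorem \ref{landing}.
The strong energy inequality is a tool in \cite{HM}, and is not part of the
theorems or of the definition of weak solution there; we neither use nor prove
it.

Section \ref{pre} lists the quoted results.
The functions $U$ and $w$ are constructed in sections \ref{auxi} and \ref{weak}.
Section \ref{decay} contains the decay estimate, and section \ref{main}
concludes the proof.

\section{Preliminaries}\label{pre}

All function spaces are over $\Omega$.
We write $\|\cdot\|_q$ and $\|\cdot\|_{3,\infty}$ for the norms of $L^q$ and
$L^{3,\infty}$, and $\langle\cdot,\cdot\rangle$ for the integral pairing.
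The closures in $L^q$ and in $H^1$ of the solenoidal fields of class
$C_0^\infty$ are $L^q_\sigma$ and $H^1_{0,\sigma}$.
For tensors we put $(y\otimes z)_{ij}=y_iz_j$ and
$\langle F,\nabla\varphi\rangle=\sum_{i,j}\int_\Omega F_{ij}\partial_i\varphi_j$,
so that $\dv(y\otimes z)=y\cdot\nabla z$ when $\dv y=0$.
For $z\in H^1_0$ we have
\begin{gather}
\|z\|_r\leq c_0\|z\|_2^{3/r-1/2}\|\nabla z\|_2^{3/2-3/r}\qquad(r=3,4,6),
\label{GN}\\
\langle y\otimes z,\nabla z\rangle=0\qquad(y\in L^\infty,\ \dv y=0).
\label{skew}
\end{gather}

There is $\delta_0\in(0,1]$ such that, for $0<|u_\infty|\leq\delta_0$, problem
\eqref{NS-s} has a unique physically reasonable solution.
It is smooth and satisfies
\begin{equation}
\|u_s\|_q+\|\nabla u_s\|_q\leq C(\Omega,q)|u_\infty|^{1/2}
\qquad(2<q\leq\infty);
\label{steady}
\end{equation}
see \cite{F2}, \cite[Chapter X]{Ga} and the pointwise bounds in
\cite[Theorem 1.1]{Sh}.

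The Helmholtz projection $\mathbb P:L^q\to L^q_\sigma$ is bounded for
$1<q<\infty$ \cite{Mi}.
It therefore acts on the real interpolation space
$L^{3,\infty}=(L^2,L^4)_{2/3,\infty}$.
We have $\mathbb Pf=f$ if $f\in L^{3,\infty}$, $\dv f=0$ and
$\nu\cdot f|_{\partial\Omega}=0$ \cite[Section 5]{BM}.

For $\xi\in\mathbb R^3$ and $1<q<\infty$ let
\[
A_\xi=\mathbb P(-\Delta+\xi\cdot\nabla)\quad\mbox{on}\quad
D_q=W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma.
\]
The operator $-A_\xi$ generates an analytic semigroup $T(t)=e^{-tA_\xi}$ on
$L^q_\sigma$ \cite{Mi}, whose adjoint is $T(t)^*=e^{-tA_{-\xi}}$.
Put $\alpha=\frac32(\frac1q-\frac1r)$.
For $|\xi|\leq1$, including $\xi=0$, and for all $t>0$ and $f\in L^q_\sigma$,
\begin{align}
\|T(t)f\|_r&\leq Ct^{-\alpha}\|f\|_q
&&(1<q\leq r\leq\infty,\ q<\infty),\label{d-1}\\
\|\nabla T(t)f\|_r&\leq Ct^{-\alpha-1/2}\|f\|_q
&&(1<q\leq r\leq3),\label{d-2}
\end{align}
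where $C=C(\Omega,q,r)$; see \cite{KS}, \cite{ES}.

We use \eqref{d-2} only in its familiar dual form (cf.\ \cite{Ya}).
For a tensor $F\in L^q$, $3/2\leq q<\infty$, define $S(t)F\in L^q_\sigma$ by
\[
\langle S(t)F,\varphi\rangle=\langle F,\nabla T(t)^*\varphi\rangle
\qquad(\varphi\in L^{q/(q-1)}_\sigma).
\]
Thus $S(t)F=-T(t)\mathbb P\dv F$ if $F\in W^{1,q}$.
By \eqref{d-2} we have $\|S(t)F\|_q\leq Ct^{-1/2}\|F\|_q$.
Since $S(t+s)=T(t)S(s)$, it follows from \eqref{d-1} that
\begin{equation}
\|S(t)F\|_r\leq Ct^{-\alpha-1/2}\|F\|_q
\qquad(3/2\leq q\leq r\leq\infty,\ q<\infty),
\label{d-3}
\end{equation}
and that $T(t)f$ and $S(t)F$ are continuous in $t>0$ with values in $L^r$.

We record two properties of
\begin{equation}
z(t)=T(t)f+\int_0^tS(t-\tau)F(\tau)\,d\tau,\qquad
f\in L^q_\sigma,\quad F\in C([0,t_1];L^q).
\label{duhamel}
\end{equation}
\begin{enumerate}
\item[(a)]
If $(q,r)=(2,4)$ or $(4,\infty)$, then $z\in C((0,t_1];L^r)$.
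Indeed, the factor in \eqref{d-3} is then $t^{-7/8}$, which is integrable at $0$.
\item[(b)]
If $q=2$, then $z\in C([0,t_1];L^2_\sigma)\cap L^2(0,t_1;H^1_{0,\sigma})$ and,
in the sense of distributions on $(0,t_1)$,
\begin{gather*}
\frac{d}{dt}\langle z,\varphi\rangle+\langle\nabla z,\nabla\varphi\rangle
=\langle\xi\otimes z+F,\nabla\varphi\rangle\qquad(\varphi\in H^1_{0,\sigma}),\\
\frac12\frac{d}{dt}\|z\|_2^2+\|\nabla z\|_2^2=\langle F,\nabla z\rangle.
\end{gather*}
Indeed, Lions' theorem on linear variational problems \cite[Chapter 3]{LM} gives
a function with these properties and initial value $f$.
Testing its equation with $T(t-\tau)^*\varphi$, $\varphi\in D_2$, yields
\eqref{duhamel}.
\end{enumerate}

Finally, we recall the theorem of Sobolevskii and Tanabe
\cite[Chapter 6]{Lu}.
Let the operators $-L(t)$, $t\geq0$, have a common dense domain $D$ in a Banach
space $X$, and let each generate an analytic semigroup.
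Let $L:[0,\infty)\to\mathcal L(D,X)$ and $f:[0,\infty)\to X$ be H\"older
continuous on bounded intervals.
Then, for every initial value in $X$, the equation $z'+L(t)z=f$ has a unique
solution in $C([0,\infty);X)\cap C^1((0,\infty);X)\cap C((0,\infty);D)$.

\section{Auxiliary function}\label{auxi}

We treat both problems together.
In the starting problem let $|u_\infty|\leq\delta_0$ and
\[
V=u_s,\qquad g=-h'V+(h-h^2)(u_\infty+V)\cdot\nabla V.
\]
In the landing problem take $\phi\in C_0^\infty(\mathbb R^3)$ equal to $1$ near
the body, and let
\[
V=-\tfrac12\,\mathrm{curl}\,(\phi\,u_\infty\times x),\qquad
g=-h'V+h\Delta V-h^2(u_\infty+V)\cdot\nabla V.
\]
In both cases $\dv V=0$ and $V|_{\partial\Omega}=-u_\infty$.
For $2<q\leq\infty$ we have $V\in L^q$, and $g$ is H\"older continuous in $t$
with values in $L^q$.
Moreover $g(t)=0$ for $t\geq T_0$.
From now on $T(t)$ and $S(t)$ refer to $\xi=h_\infty u_\infty$, and we set
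\[
\eta=h_\infty(\|V\|_{5/2}+\|V\|_4),\qquad \gamma_r=\frac12-\frac{3}{2r}.
\]
Thus $|\xi|\leq1$ always, and $\xi=0$, $\eta=0$ in the landing problem.

For $v=u-hV$, problem \eqref{NS} reads
\begin{equation}
\begin{split}
&\partial_tv+hu_\infty\cdot\nabla v
+\dv\{h(V\otimes v+v\otimes V)+v\otimes v\}=\Delta v-\nabla p_v+g,\\
&\dv v=0,\qquad v|_{\partial\Omega}=0,\qquad v(0)=v_0:=u_0-h(0)V.
\end{split}
\label{NS-v}
\end{equation}
By \eqref{data} we have $v_0\in L^{3,\infty}_0\subset L^2+L^4$ and
$\mathbb Pv_0=v_0$.
We may therefore fix a decomposition
\[
v_0=a+b,\qquad a\in L^2_\sigma,\quad b\in L^4_\sigma.
\]
The auxiliary function is the solution
\[
U\in C([0,\infty);L^4_\sigma)\cap C^1((0,\infty);L^4_\sigma)
\cap C((0,\infty);D_4),
\]
given by the theorem of Sobolevskii and Tanabe, of the linear problem
\begin{equation}
\partial_tU+A_{h(t)u_\infty}U=\mathbb Pg,\qquad U(0)=b.
\label{U-eq}
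\end{equation}
Note that $U(t)=T(t-s)U(s)$ for $t\geq s\geq T_0$.

\begin{lemma}
For $4\leq r\leq\infty$ we have $\|U(t)\|_r=o(t^{-\gamma_r})$ as $t\to\infty$.
\label{U-decay}
\end{lemma}

\begin{proof}
Interpolation between the cases $q=2$ and $q=4$ of \eqref{d-1} gives
$\|T(t)\mathbb Pf\|_4\leq Ct^{-1/8}\|f\|_{3,\infty}$.
For $\psi\in L^2\cap L^{3,\infty}$ we write
$b=\mathbb P(v_0-\psi)+(\mathbb P\psi-a)$ and get
\[
t^{1/8}\|T(t)b\|_4
\leq C\|v_0-\psi\|_{3,\infty}+Ct^{-1/4}\|\mathbb P\psi-a\|_2.
\]
The first term on the right can be made arbitrarily small, so
$\|T(t)b\|_4=o(t^{-1/8})$.
For $t>T_0$, Duhamel's formula gives
\[
U(t)=T(t)b+\int_0^{T_0}T(t-\tau)\mathbb Pg\,d\tau
+\int_0^{T_0}(h-h_\infty)S(t-\tau)(u_\infty\otimes U)\,d\tau.
\]
In $L^4$, the first integral is $O(t^{-9/40})$ by \eqref{d-1} with $q=5/2$, and
the second is $O(t^{-1/2})$ by \eqref{d-3} with $q=4$.
Since $\gamma_4=1/8<9/40$, this settles the case $r=4$.
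The other cases follow from $U(t)=T(t/2)U(t/2)$, $t\geq2T_0$, and \eqref{d-1}.
\end{proof}

\section{Weak solution}\label{weak}

By \eqref{NS-v} and \eqref{U-eq}, the remainder $w=v-U$ has to satisfy
\begin{equation}
\partial_tw+\dv N=\Delta w-\nabla p_w,\qquad \dv w=0,\qquad
w|_{\partial\Omega}=0,\qquad w(0)=a,
\label{NS-w}
\end{equation}
where, with $v=U+w$,
\[
N=(hu_\infty+hV+v)\otimes w+G,\qquad
G=h(V\otimes U+v\otimes V)+v\otimes U.
\]

\begin{definition}
A Leray-Hopf weak solution of \eqref{NS-w} is a function
\[
w\in C_w([0,\infty);L^2_\sigma)\cap L^2_{loc}([0,\infty);H^1_{0,\sigma})
\]
such that $\|w(t)-a\|_2\to0$ as $t\to0$ and, for all $t>0$ and
$\varphi\in H^1_{0,\sigma}$,
\begin{align}
\langle w(t),\varphi\rangle+\int_0^t\langle\nabla w,\nabla\varphi\rangle\,d\tau
&=\langle a,\varphi\rangle+\int_0^t\langle N,\nabla\varphi\rangle\,d\tau,
\label{WF}\\
\frac12\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\,d\tau
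&\leq\frac12\|a\|_2^2+\int_0^t\langle G,\nabla w\rangle\,d\tau.
\label{EI}
\end{align}
The field \eqref{decompo} is then called a weak solution of \eqref{NS}.
\label{LH}
\end{definition}

This is \cite[Definition 4.1]{HM} for our auxiliary function; the
time-dependent test functions used there are admitted by the usual
regularization in $t$.
The field $u$ solves \eqref{NS} in the sense of distributions, has trace
$-h(t)u_\infty$ for a.e.\ $t$, and tends to $u_0$ in $L^2+L^4$ as $t\to0$.

Fix $\rho\in C_0^\infty(\{|x|<1\})$ with $\rho\geq0$ and $\int\rho=1$.
Let $J_kz$ be the convolution of $k^3\rho(k\,\cdot)$ with the zero extension of
$z$.
Then $\|J_kz\|_q\leq\|z\|_q$, the operator $J_k:L^q\to L^r$ is bounded for
$q\leq r\leq\infty$, and $\dv J_kz=0$ for $z\in L^q_\sigma$.
With $v_k=U+w_k$ we put
\[
N_k=(hu_\infty+hV+J_kv_k)\otimes w_k+G_k,\qquad
G_k=h(V\otimes U+v_k\otimes V)+J_kv_k\otimes U,
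\]
and define the approximate solutions by
\begin{equation}
w_k(t)=T(t)a+\int_0^tS(t-\tau)(N_k-\xi\otimes w_k)\,d\tau.
\label{appro}
\end{equation}
For the rest of the paper we assume that
\begin{equation}
c_0\eta\leq1/4.
\label{small}
\end{equation}

\begin{lemma}
For each $k$, equation \eqref{appro} has a solution
$w_k\in C([0,\infty);L^2_\sigma)\cap L^2_{loc}([0,\infty);H^1_{0,\sigma})$.
It satisfies \eqref{WF}, and \eqref{EI} with equality, with $N_k,G_k$ in place
of $N,G$.
Moreover, there is a nondecreasing function $Y$, independent of $k$, such that
\begin{equation}
\|w_k(t)\|_2^2+\int_0^t\|\nabla w_k\|_2^2\,d\tau\leq Y(t)\quad(t\geq0),\qquad
Y(t)=o(t^{1/2})\quad(t\to\infty).
\label{energy}
\end{equation}
\label{appro-sol}
\end{lemma}

\begin{proof}
We have $U\in C([0,\infty);L^4)$ and $V\in L^4\cap L^\infty$, and $J_k$ maps
$L^2+L^4$ into $L^4\cap L^\infty$.
Hence $(t,w_k)\mapsto N_k$ is continuous from $[0,\infty)\times L^2_\sigma$ to
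$L^2$, and on bounded sets it is bounded and Lipschitz in $w_k$.
By \eqref{d-3} with $q=r=2$, the contraction principle gives a local solution,
continuous in $L^2_\sigma$, which can be continued as long as $\|w_k(t)\|_2$
stays bounded.
Property (b) and \eqref{skew} give \eqref{WF} and
\begin{equation}
\frac12\frac{d}{dt}\|w_k\|_2^2+\|\nabla w_k\|_2^2=\langle G_k,\nabla w_k\rangle.
\label{EE}
\end{equation}
So it remains to prove the bound \eqref{energy} on the interval of existence.

Since $|h|\leq|h-h_\infty|+h_\infty$ and $h_\infty\|V\|_3\leq\eta$, H\"older's
inequality gives
\[
\|G_k\|_2\leq\beta+\mu\|w_k\|_4+\eta\|w_k\|_6,
\]
where
\[
\beta=\|U\|_4^2+2|h|\,\|V\otimes U\|_2,\qquad
\mu=\|U\|_4+|h-h_\infty|\,\|V\|_4.
\]
These two functions are continuous on $[0,\infty)$.
By Lemma \ref{U-decay} and $\|V\otimes U\|_2\leq\|V\|_3\|U\|_6$, we have
$\beta=o(t^{-1/4})$ and $\mu=o(t^{-1/8})$.
By \eqref{GN} and \eqref{small}, the right side of \eqref{EE} is at most
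\[
\beta\|\nabla w_k\|_2+c_0\mu\|w_k\|_2^{1/4}\|\nabla w_k\|_2^{7/4}
+\tfrac14\|\nabla w_k\|_2^2.
\]
Young's inequality now yields
\[
\frac{d}{dt}\|w_k\|_2^2+\|\nabla w_k\|_2^2\leq C\mu^8\|w_k\|_2^2+C\beta^2.
\]
By Gronwall's lemma, the inequality in \eqref{energy} holds with the solution of
\[
Y'=C\mu^8Y+C\beta^2,\qquad Y(0)=\|a\|_2^2.
\]
For large $t$ we have $C\mu^8\leq1/(4t)$, and so
$(t^{-1/4}Y)'\leq Ct^{-1/4}\beta^2=o(t^{-3/4})$.
Integration gives $Y(t)=o(t^{1/2})$.
\end{proof}

\begin{proposition}
There are a Leray-Hopf weak solution $w$ of \eqref{NS-w} and a subsequence such
that $w_k(t)\to w(t)$ weakly in $L^2$ for every $t\geq0$.
\label{weak-sol}
\end{proposition}

\begin{proof}
This is the classical compactness argument.
Write $L^pL^q=L^p(0,t_1;L^q)$, where $t_1<\infty$ is arbitrary.
By \eqref{energy} and \eqref{GN}, the sequences $w_k$, $v_k$ and $J_kv_k$ are
bounded in $L^{8/3}L^4$, so $N_k$ is bounded in $L^{4/3}L^2$.
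By \eqref{WF}, the functions $\langle w_k(\cdot),\varphi\rangle$ are
equicontinuous on $[0,t_1]$ for each $\varphi\in H^1_{0,\sigma}$.
The Ascoli-Arzel\`a theorem and a diagonal argument give a subsequence and a
function $w\in C_w([0,\infty);L^2_\sigma)$ such that $w_k(t)\to w(t)$ weakly in
$L^2$ for every $t$, and $w_k\to w$ weakly in every $L^2(0,t_1;H^1_{0,\sigma})$.

For fixed $j$ it follows that $J_jw_k\to J_jw$ pointwise and boundedly on
$\Omega\times(0,t_1)$.
Since $\|J_jz-z\|_2\leq j^{-1}\|\nabla z\|_2$ for $z\in H^1_0$, we conclude that
$w_k\to w$, and then $v_k\to v$ and $J_kv_k\to v$, in $L^2$ of every bounded
subset of $\Omega\times(0,t_1)$.
Hence $N_k\to N$ locally in $L^1$, and thus weakly in $L^{4/3}L^2$.
This proves \eqref{WF}.

If $z$ is bounded and has bounded support, then $v_k\otimes z$ and
$J_kv_k\otimes z$ tend to $v\otimes z$ in $L^2L^2$.
By the bound in $L^{8/3}L^4$ and by density, the same holds for all
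$z\in L^8L^4$, in particular for $z=hV$ and $z=U$.
Thus $G_k\to G$ strongly in $L^2L^2$, and \eqref{EI} follows by weak lower
semicontinuity.
Finally, \eqref{EI} and weak continuity give $\|w(t)-a\|_2\to0$ as $t\to0$.
\end{proof}

\section{Decay of approximate solutions}\label{decay}

The following estimate is of Kato's type \cite{Ka}.
As in \cite{Ch}, \cite{ES} and \cite{HM}, the steady flow is measured in two
norms, one on each side of the scale-invariant one.

\begin{proposition}
There are constants $\varepsilon_0,K>0$, depending only on $\Omega$, with the
following property.
Let $\eta\leq\varepsilon_0$, $0<\varepsilon\leq\varepsilon_0$ and $s>T_0$.
If
\begin{equation}
\|w_k(s)\|_3\leq\varepsilon,\qquad
\sup_{t\geq s}\,t^{\gamma_r}\|U(t)\|_r\leq\varepsilon\quad(r=4,\infty),
\label{good}
\end{equation}
then $\|v_k(t)\|_r\leq K\varepsilon(t-s)^{-\gamma_r}$ for all $t>s$ and
$r=4,\infty$.
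\label{kato}
\end{proposition}

\begin{proof}
For $t\geq T_0$ we have $hu_\infty=\xi$, so the tensor in \eqref{appro} equals
\[
F=h_\infty(V\otimes v_k+v_k\otimes V)+J_kv_k\otimes v_k.
\]
By the semigroup property,
\begin{equation}
v_k(t)=U(t)+T(t-s)w_k(s)+\int_s^tS(t-\tau)F(\tau)\,d\tau\qquad(t\geq s),
\label{restart}
\end{equation}
and the same holds with $T_0$ in place of $s$.

We first check that the norms to be estimated are finite.
Property (a) applied to \eqref{appro} gives $w_k\in C((0,\infty);L^4)$.
Since $V\in L^\infty$ and $J_k:L^4\to L^\infty$ is bounded, we get
$F\in C([T_0,\infty);L^4)$.
Applying (a) again, from time $T_0$ with initial value $v_k(T_0)$, we obtain
$v_k\in C((T_0,\infty);L^\infty)$.
Therefore
\[
M(t)=\max_{r=4,\infty}\ \max_{s\leq\tau\leq t}\,
(\tau-s)^{\gamma_r}\|v_k(\tau)\|_r
\]
is continuous on $[s,\infty)$, and $M(s)=0$.

In the rest of the proof all constants depend only on $\Omega$.
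Let $r\in\{4,\infty\}$ and $p\in\{5/2,4\}$.
Then $1/q:=1/p+1/r\leq13/20<2/3$, so \eqref{d-3} applies and gives
\[
\|S(t)(y\otimes z)\|_r+\|S(t)(z\otimes y)\|_r
\leq Ct^{-1/2-3/(2p)}\|y\|_p\|z\|_r.
\]
We use both values of $p$ for $y=h_\infty V$, and $p=4$ for $y=J_kv_k$.
With $\kappa(t)=\min\{t^{-7/8},t^{-11/10}\}$ we find
\begin{equation}
\|S(t-\tau)F(\tau)\|_r\leq
C\big\{\eta\,\kappa(t-\tau)+(t-\tau)^{-7/8}\|v_k(\tau)\|_4\big\}\|v_k(\tau)\|_r.
\label{kernel}
\end{equation}
For $\gamma=\gamma_4=1/8$ and $\gamma=\gamma_\infty=1/2$, and all $t>0$,
\[
\int_0^t\kappa(t-\tau)\tau^{-\gamma}\,d\tau\leq Ct^{-\gamma},\qquad
\int_0^t(t-\tau)^{-7/8}\tau^{-1/8-\gamma}\,d\tau=Ct^{-\gamma}.
\]
For the first integral, use $\kappa(t-\tau)\leq2/t$ on $(0,t/2)$ and
$\kappa\in L^1(0,\infty)$ on $(t/2,t)$.
By \eqref{good} and \eqref{d-1}, the first two terms on the right of
\eqref{restart} have $L^r$ norm at most $C\varepsilon(t-s)^{-\gamma_r}$.
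Inserting \eqref{kernel} into \eqref{restart}, we arrive at
\[
M(t)\leq c_1\big\{\varepsilon+\eta M(t)+M(t)^2\big\}\qquad(t\geq s)
\]
with some $c_1=c_1(\Omega)\geq1$.
Take $K=4c_1$ and $\varepsilon_0=K^{-2}$.
If $M(t)=K\varepsilon$ for some $t$, then each of the three terms on the right
is at most $K\varepsilon/4$, which is impossible.
By continuity, $M(t)<K\varepsilon$ for all $t\geq s$.
\end{proof}

\section{Proof of main theorems}\label{main}

We need $\eta\leq\min\{\varepsilon_0,1/(4c_0)\}$.
In the landing problem this holds for every $u_\infty$, because $\eta=0$.
In the starting problem it follows from \eqref{steady} if $|u_\infty|\leq\delta$,
with $\delta\in(0,\delta_0]$ depending only on $\Omega$.
Let $w$ be given by Proposition \ref{weak-sol}, and put $v=U+w$ and $u=hV+v$.

By \eqref{GN} and \eqref{energy},
\[
\int_0^t\|w_k\|_3^4\,d\tau
\leq c_0^4\int_0^t\|w_k\|_2^2\|\nabla w_k\|_2^2\,d\tau
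\leq c_0^4Y(t)^2=o(t).
\]
Let $0<\varepsilon\leq\varepsilon_0$.
By this estimate and Lemma \ref{U-decay}, there is $t_\varepsilon>T_0$,
independent of $k$, such that
\[
\int_{t_\varepsilon}^{2t_\varepsilon}\|w_k\|_3^4\,d\tau
\leq\varepsilon^4t_\varepsilon,\qquad
\sup_{t\geq t_\varepsilon}\,t^{\gamma_r}\|U(t)\|_r\leq\varepsilon
\quad(r=4,\infty).
\]
Hence, for each $k$, condition \eqref{good} holds at some
$s=s_k\in[t_\varepsilon,2t_\varepsilon]$.
Proposition \ref{kato} gives
\[
\|v_k(t)\|_\infty\leq K\varepsilon(t-2t_\varepsilon)^{-1/2}
\qquad(t>2t_\varepsilon).
\]
For each $t$ we have $v_k(t)-v(t)\to0$ weakly in $L^2$ along the subsequence, so
$v(t)$ obeys the same bound.
Thus
\[
\limsup_{t\to\infty}\,t^{1/2}\|v(t)\|_\infty\leq K\varepsilon.
\]
The function $v$ does not depend on $\varepsilon$, and therefore
$\|v(t)\|_\infty=o(t^{-1/2})$.
For $t\geq T_0$ we have $v=u-u_s$ in the starting problem and $v=u$ in the
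landing problem.
This proves Theorems \ref{starting} and \ref{landing}.
\hfill$\Box$

\begin{remark}
Beyond $u_0\in L^{3,\infty}$, the hypothesis $u_0\in L^{3,\infty}_0$ was used
only in Lemma \ref{U-decay}, to approximate $v_0$ in $L^{3,\infty}$ by square
integrable fields.
Both theorems therefore hold for all $u_0\in L^{3,\infty}$ which satisfy the
last two conditions in \eqref{data} and
$\lambda^3|\{|u_0|>\lambda\}|\to0$ as $\lambda\to0$.
Indeed, the fields $u_01_{\{|u_0|>\lambda\}}\in L^2$ then tend to $u_0$ in
$L^{3,\infty}$.
This admits local singularities of order $|x-x_0|^{-1}$ of any strength.
For a body at rest, a condition of this kind on the distribution function
appears in Iftimie, Karch and Lacave \cite{IKL}.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BM}
W. Borchers and T. Miyakawa,
On stability of exterior stationary Navier-Stokes flows,
{\it Acta Math.} {\bf 174} (1995), 311--382.

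\bibitem{Ca}
C. P. Calder\'on,
Existence of weak solutions for the Navier-Stokes equations with initial data
in $L^p$,
{\it Trans. Amer. Math. Soc.} {\bf 318} (1990), 179--200.

\bibitem{Ch}
Z.-M. Chen,
Solutions of the stationary and nonstationary Navier-Stokes equations in
exterior domains,
{\it Pacific J. Math.} {\bf 159} (1993), 227--240.

\bibitem{ES}
Y. Enomoto and Y. Shibata,
On the rate of decay of the Oseen semigroup in exterior domains and its
application to Navier-Stokes equation,
{\it J. Math. Fluid Mech.} {\bf 7} (2005), 339--367.

\bibitem{F1}
R. Finn,
Stationary solutions of the Navier-Stokes equations,
{\it Proc. Symp. Appl. Math.} {\bf 17} (1965), 121--153.

\bibitem{F2}
R. Finn,
On the exterior stationary problem for the Navier-Stokes equations, and
associated perturbation problems,
{\it Arch. Rational Mech. Anal.} {\bf 19} (1965), 363--406.

\bibitem{Ga}
G. P. Galdi,
{\it An Introduction to the Mathematical Theory of the Navier-Stokes Equations.
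Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GHS}
G. P. Galdi, J. G. Heywood and Y. Shibata,
On the global existence and convergence to steady state of Navier-Stokes flow
past an obstacle that is started from rest,
{\it Arch. Rational Mech. Anal.} {\bf 138} (1997), 307--318.

\bibitem{He}
J. G. Heywood,
The Navier-Stokes equations: on the existence, regularity and decay of
solutions,
{\it Indiana Univ. Math. J.} {\bf 29} (1980), 639--681.

\bibitem{HM}
T. Hishida and P. Maremonti,
Navier-Stokes flow past a rigid body: attainability of steady solutions as
limits of unsteady weak solutions, starting and landing cases,
{\it J. Math. Fluid Mech.} {\bf 20} (2018), 771--800; arXiv:1704.00452.

\bibitem{IKL}
D. Iftimie, G. Karch and C. Lacave,
Asymptotics of solutions to the Navier-Stokes system in exterior domains,
arXiv:1307.7837.

\bibitem{Ka}
T. Kato,
Strong $L^p$-solutions of the Navier-Stokes equation in $\mathbb R^m$, with
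applications to weak solutions,
{\it Math. Z.} {\bf 187} (1984), 471--480.

\bibitem{KS}
T. Kobayashi and Y. Shibata,
On the Oseen equation in the three dimensional exterior domains,
{\it Math. Ann.} {\bf 310} (1998), 1--45.

\bibitem{Le}
J. Leray,
Sur le mouvement d'un liquide visqueux emplissant l'espace,
{\it Acta Math.} {\bf 63} (1934), 193--248.

\bibitem{LM}
J.-L. Lions and E. Magenes,
{\it Non-Homogeneous Boundary Value Problems and Applications}, Vol. I,
Springer, 1972.

\bibitem{Lu}
A. Lunardi,
{\it Analytic Semigroups and Optimal Regularity in Parabolic Problems},
Birkh\"auser, 1995.

\bibitem{Ma}
P. Maremonti,
Weak solutions to the Navier-Stokes equations with data in
$\mathbb L(3,\infty)$,
in {\it Mathematics for Nonlinear Phenomena: Analysis and Computation},
Springer, 2017.

\bibitem{MP}
P. Maremonti and F. Palma,
A new proof of the Th\'eor\`eme de Structure related to a weak solution to the
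Navier-Stokes equations,
arXiv:2512.05598.

\bibitem{Mi}
T. Miyakawa,
On nonstationary solutions of the Navier-Stokes equations in an exterior domain,
{\it Hiroshima Math. J.} {\bf 12} (1982), 115--140.

\bibitem{Pa}
F. Palma,
Navier-Stokes flow past a translating body: attainability of the steady state as
limit of an $L^p$ weak solution,
arXiv:2610.28150.

\bibitem{Sh}
Y. Shibata,
On an exterior initial boundary value problem for Navier-Stokes equations,
{\it Quart. Appl. Math.} {\bf 57} (1999), 117--155.

\bibitem{Ta}
T. Takahashi,
Existence of a stationary Navier-Stokes flow past a rigid body, with application
to starting problem in higher dimensions,
arXiv:2009.05321.

\bibitem{Ya}
M. Yamazaki,
The Navier-Stokes equations in the weak-$L^n$ space with time-dependent external
force,
{\it Math. Ann.} {\bf 317} (2000), 635--675.

\end{thebibliography}
\end{document}
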